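\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\define}[1]{\textbf{#1}}

\title[Indistinguishable pairs, circulations and height functions]
{Indistinguishable asymptotic pairs,\\ circulations and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri and Labb\'e characterized the indistinguishable asymptotic pairs on
$\ZZ^d$ with the flip condition by their pattern complexity, and showed that the
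uniformly recurrent ones are the characteristic Sturmian pairs. We give short,
self-contained proofs of both theorems. The first comes from the circulations of
a finite graph, and the second from a height function which is additive up to an
error of $0$ or $1$. The same height function proves their conjecture that,
without any recurrence, such a pair is a limit of Sturmian pairs.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a configuration on $\ZZ^d$ is modified at finitely many sites. One
may try to detect the change by counting how many copies of each pattern it
creates and how many it destroys. The changes that escape all such counts first
came up in Gibbs theory~\cite{BGMMT}, and they are closely tied to Sturmian
sequences.

Fix $d\geq1$ and the alphabet $\A=\{0,1,\dots,d\}$. The shift acts on
configurations $z\in\A^{\ZZ^d}$ by $\sigma^n(z)_m=z_{n+m}$. A \define{pattern} is
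a map $p\colon S\to\A$ with finite support $S\subset\ZZ^d$, and
$\occ_p(z)=\{n:\sigma^n(z)|_S=p\}$ is its set of \define{occurrences} in $z$. We
write $\Lcal_S(z)$ for the set of patterns with support $S$ that occur in $z$,
and $\Lcal(z)$ for the union of these sets. A pair $(x,y)$ is
\define{asymptotic} when its \define{difference set} $\{n:x_n\neq y_n\}$ is
finite. It is \define{indistinguishable} when, in addition, every pattern $p$
satisfies
\[
  \#\bigl(\occ_p(x)\setminus\occ_p(y)\bigr)
  =\#\bigl(\occ_p(y)\setminus\occ_p(x)\bigr).
\]

For $d=1$, Barbieri, Labb\'e and Starosta~\cite{BLS} described all such pairs in
terms of Sturmian sequences. For general $d$, Barbieri and Labb\'e~\cite{BL}
singled out the following class. Put
\[
  F=\{0,-e_1,\dots,-e_d\}.
\]
With the normalization of the letters used in~\cite{BL}, a pair $(x,y)$ satisfies
the \define{flip condition} if its difference set is $F$, the map
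$x|_F\colon F\to\A$ is a bijection, $x_0=0$, and $y_n\equiv x_n-1\pmod{d+1}$ for
$n\in F$.

\subsection*{Main results}

We give new proofs of the two main theorems of~\cite{BL}. The first is an
analogue of the complexity $n+1$ of Sturmian sequences~\cite{MH,CH}.
Connectedness refers to the nearest-neighbour graph of $\ZZ^d$.

\begin{maintheorem}[Barbieri--Labb\'e]\label{thm:A}
For a pair $x,y\in\A^{\ZZ^d}$ with the flip condition, the statements below are
equivalent. In \textup{(i)} and \textup{(iii)}, $S$ ranges over all nonempty
finite connected subsets of $\ZZ^d$.
\begin{enumerate}[(i)]
\item Each $p\in\Lcal_S(x)\cup\Lcal_S(y)$ satisfies
$\#(\occ_p(x)\setminus\occ_p(y))=\#(\occ_p(y)\setminus\occ_p(x))=1$.
\item $(x,y)$ is indistinguishable.
\item $\#\Lcal_S(x)=\#\Lcal_S(y)=\#(F-S)$.
\end{enumerate}
\end{maintheorem}

Call $\alpha\in[0,1)^d$ \define{totally irrational} if $1,\alpha_1,\dots,\alpha_d$
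are linearly independent over $\QQ$. Its lower and upper \define{characteristic
Sturmian configurations} are
\[
  c_\alpha(n)=\sum_{i=1}^d
  \bigl(\lfloor n\cdot\alpha+\alpha_i\rfloor-\lfloor n\cdot\alpha\rfloor\bigr),
  \qquad
  c'_\alpha(n)=\sum_{i=1}^d
  \bigl(\lceil n\cdot\alpha+\alpha_i\rceil-\lceil n\cdot\alpha\rceil\bigr).
\]
A configuration $z$ is \define{uniformly recurrent} if, for each $p\in\Lcal(z)$,
finitely many translates of $\occ_p(z)$ cover $\ZZ^d$.

\begin{maintheorem}[Barbieri--Labb\'e]\label{thm:B}
Suppose that $x,y\in\A^{\ZZ^d}$ and that $x$ is uniformly recurrent. Then $(x,y)$
is an indistinguishable asymptotic pair with the flip condition if and only if
$(x,y)=(c_\alpha,c'_\alpha)$ for some totally irrational $\alpha\in[0,1)^d$.
\end{maintheorem}

The method also handles pairs with no recurrence. The next statement is the
conjecture on \'etale limits made in the introduction of~\cite{BL}. The case
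$d=1$ is in \cite[Theorem~B]{BLS}; we know of no earlier proof for $d\geq2$.

\begin{maintheorem}\label{thm:C}
If $(x,y)$ is an indistinguishable asymptotic pair with the flip condition, then
there are totally irrational vectors $\alpha^{(k)}\in[0,1)^d$ such that
$c_{\alpha^{(k)}}\to x$ and $c'_{\alpha^{(k)}}\to y$ pointwise.
\end{maintheorem}

In~\cite{BL}, Theorem~\ref{thm:A} is obtained from a study of multidimensional
bispecial patterns and their extension graphs. Theorem~\ref{thm:B} is then proved
by induction on $d$, starting from~\cite{BLS}; each step establishes the uniform
recurrence of a hyperplane section and extends a factor map onto the circle. None
of these tools is needed here. Our main tool is Lemma~\ref{lem:rigid}: a local
function which cannot tell $x$ from $y$ at any site is constant along their
orbits. One application of it produces a height function, and a second shows that
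this function is almost additive. The resulting proof of Theorem~\ref{thm:B}
treats all $d\geq1$ at once and does not use Theorem~\ref{thm:A}.

One point in Theorem~\ref{thm:A} needs care. The argument of~\cite{BL} for
(iii)$\Rightarrow$(i) counts the union $\Lcal_S(x)\cup\Lcal_S(y)$, whereas (iii)
counts the two languages separately. It is immediate that the counts agree when
$x$ is recurrent. We did not find the non-recurrent case in~\cite{BL}, so we prove
it in Appendix~\ref{sec:appendix}. Nothing else depends on the appendix.

Several ideas are borrowed. Attaching a distant letter to a pattern, as in
Lemma~\ref{lem:rigid}, is the device by which \cite[\S3.2]{BL} shows that every
pattern has an occurrence meeting $F$. For $d=1$, the cycle found in
Section~\ref{sec:complexity} reflects the known description of lexicographically
consecutive Sturmian factors~\cite{PR}, and linear algebra on graphs of factors is
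an established way to bound complexity, see~\cite{Tij,And}. Height functions are
standard for tilings and stepped surfaces~\cite{Thu,ABFJ}. Passing from balance
to a slope is the classical argument of Morse and Hedlund~\cite{MH}. A periodic
counterpart of Theorem~\ref{thm:B} is due to Labb\'e and Reutenauer~\cite{LR}.

\medskip
\noindent\textbf{Structure of the article.}
Section~\ref{sec:prelim} contains the main lemma, and
Section~\ref{sec:complexity} proves Theorem~\ref{thm:A}. The two directions of
Theorem~\ref{thm:B} are proved in Sections~\ref{sec:sturmian}
and~\ref{sec:height}, and the latter ends with Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

We write $\ind{P}$ for $1$ or $0$ according to whether $P$ holds, and $\delta_m$
for the indicator function of a site $m$. A function
$\varphi\colon\A^{\ZZ^d}\to\RR$ is \define{local} if $\varphi(z)$ depends only on
$z|_S$ for some finite set $S$. For a configuration $z$, put
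$\varphi_z(n)=\varphi(\sigma^n z)$.

Let $(x,y)$ satisfy the flip condition. Then $\sigma^n(x)|_S\neq\sigma^n(y)|_S$
exactly when $n\in F-S$. Hence the sum
\[
  \Delta(\varphi)=\sum_{n\in\ZZ^d}\bigl(\varphi_x(n)-\varphi_y(n)\bigr)
\]
has finitely many nonzero terms. If $\varphi(z)=\ind{z|_S=p}$, it equals
$\#(\occ_p(x)\setminus\occ_p(y))-\#(\occ_p(y)\setminus\occ_p(x))$. Every local
function is a linear combination of such indicators with $S$ connected. So
$(x,y)$ is indistinguishable if and only if $\Delta(\varphi)=0$ for all local
$\varphi$, and it is enough to test patterns with connected support.

For $i\in\A$, let $f_i$ be the site of $F$ where $x$ carries the letter $i$, with
indices taken modulo $d+1$. Within $F$, the configuration $y$ carries $i$ at
$f_{i+1}$. Therefore, for all $c\colon\ZZ^d\to\RR$, $s\in\ZZ^d$ and $i\in\A$,
\begin{equation}\label{eq:letter}
  \sum_{n\in\ZZ^d}c(n)\bigl(\ind{x_{n+s}=i}-\ind{y_{n+s}=i}\bigr)
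  =c(f_i-s)-c(f_{i+1}-s).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $(x,y)$ be indistinguishable and satisfy the flip condition. If $\varphi$ is
local and $\varphi_x=\varphi_y$, then $\varphi_x$ is constant.
\end{lemma}

\begin{proof}
Put $c=\varphi_x=\varphi_y$. The left side of~\eqref{eq:letter} is $\Delta(\psi)$
for the local function $\psi(z)=\varphi(z)\ind{z_s=i}$, so it vanishes. As $i$ and
$s$ are arbitrary, $c$ is constant on each translate of $F$. Any two neighbours
$n$ and $n-e_j$ lie in $n+F$, so $c$ is constant.
\end{proof}

\section{Circulations and pattern complexity}\label{sec:complexity}

Let $(x,y)$ satisfy the flip condition and let $S$ be nonempty, finite and
connected. Define a directed multigraph $G_S$ on the vertex set
$\Lcal_S(x)\cup\Lcal_S(y)$. It has one edge for each $n\in F-S$, going from
$\sigma^n(y)|_S$ to $\sigma^n(x)|_S$. There are no loops, and a vertex $p$ has
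\begin{equation}\label{eq:degrees}
  \deg^{\mathrm{in}}(p)=\#\bigl(\occ_p(x)\setminus\occ_p(y)\bigr),\qquad
  \deg^{\mathrm{out}}(p)=\#\bigl(\occ_p(y)\setminus\occ_p(x)\bigr).
\end{equation}
A \define{circulation} is a real weighting of the edges such that, at every
vertex, the total incoming weight equals the total outgoing weight.

\begin{lemma}\label{lem:circulation}
Every circulation $c\colon F-S\to\RR$ on $G_S$ is constant.
\end{lemma}

\begin{proof}
Extend $c$ by zero, and fix $s\in S$ and $i\in\A$. Summing incoming minus outgoing
weight over the vertices $p$ with $p_s=i$ gives the left side
of~\eqref{eq:letter}, which is thus zero. So $c$ is constant on $F-s$ for each
$s\in S$. The sets $F-s$ and $F-(s+e_j)$ share the point $-s-e_j$, and $S$ is
connected. Hence $c$ is constant on $F-S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Statement (i) implies (ii), since connected supports suffice.

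Assume (ii). By~\eqref{eq:degrees}, in-degrees equal out-degrees, so $G_S$
contains a simple directed cycle. The indicator of its edges is a circulation, so
by Lemma~\ref{lem:circulation} the cycle uses every edge. Suppose that it misses a
vertex $p$, and let $\varphi(z)=\ind{z|_S=p}$. Then $\varphi_x$ and $\varphi_y$
vanish on $F-S$ and agree elsewhere. By Lemma~\ref{lem:rigid} both vanish
identically, although $p$ occurs in $x$ or in $y$. Thus $G_S$ is a single directed
cycle of length $\#(F-S)$. This gives (i) by~\eqref{eq:degrees}. It also gives
(iii), because each vertex is the head of an edge and the tail of an edge, and so
occurs in both $x$ and $y$.

Assume (iii). Then $\Lcal_S(x)=\Lcal_S(y)$. Indeed, if $x$ is recurrent, meaning
that each of its patterns occurs infinitely often, then each $p\in\Lcal_S(x)$ has
an occurrence outside $F-S$. So $\Lcal_S(x)\subseteq\Lcal_S(y)$, and the two sets
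have the same size. The general case is Proposition~\ref{prop:languages}.
Consequently $G_S$ has as many edges as vertices, and its underlying undirected
multigraph contains a cycle. Sending a unit of flow around this cycle gives a
nonzero circulation, which is constant by Lemma~\ref{lem:circulation}. Hence
in-degrees equal out-degrees, and (ii) follows from~\eqref{eq:degrees}.
\end{proof}

\section{Characteristic Sturmian pairs are indistinguishable}\label{sec:sturmian}

The easier direction of Theorem~\ref{thm:B} amounts to the fact that the jumps of
a step function on the circle add up to zero.

\begin{proposition}\label{prop:sturmian}
For totally irrational $\alpha\in[0,1)^d$, the pair $(c_\alpha,c'_\alpha)$
satisfies the flip condition and is indistinguishable.
\end{proposition}

\begin{proof}
The formula $\gamma(t)=\sum_i(\lfloor t+\alpha_i\rfloor-\lfloor t\rfloor)$ defines
a right-continuous step function on $\RR/\ZZ$. At the point $n\cdot\alpha$, its
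value is $c_\alpha(n)$ and its left limit is $c'_\alpha(n)$. On $[0,1)$ it climbs
from $0$ to $d$ by unit jumps at the $d$ distinct points $1-\alpha_i$, and at
$1\equiv0$ it falls back from $d$ to $0$. These $d+1$ points are the $f\cdot\alpha$
with $f\in F$. Since $n\mapsto n\cdot\alpha\bmod1$ is injective, the flip
condition follows.

Let $\varphi$ be a local function depending on the sites of $S$. Let $\Phi(t)$ be
its value on the configuration $m\mapsto\gamma(t+m\cdot\alpha)$. Then $\Phi$ is a
right-continuous step function on $\RR/\ZZ$, and it can jump only at the distinct
points $n\cdot\alpha$ with $n\in F-S$. Its jump at $n\cdot\alpha$ is
$\varphi(\sigma^nc_\alpha)-\varphi(\sigma^nc'_\alpha)$. So $\Delta(\varphi)$ is
the sum of all jumps of $\Phi$, which is zero.
\end{proof}

\section{Indistinguishable pairs have a linear height}\label{sec:height}

In this section $(x,y)$ is an indistinguishable pair with the flip condition. For
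a function $u$ on $\ZZ^d$, write $\nabla_iu(n)=u(n+e_i)-u(n)$.

\subsection{The height function}

\begin{lemma}\label{lem:height}
There is a function $h\colon\ZZ^d\to\ZZ$ with $h(0)=h(e_1)=\dots=h(e_d)=0$ such
that, with $h'=h-\delta_0$,
\begin{equation}\label{eq:gradient}
  x=\sum_{i=1}^d\nabla_ih\qquad\text{and}\qquad y=\sum_{i=1}^d\nabla_ih'.
\end{equation}
Moreover, for each $v\in\ZZ^d$ there is a local function $H^v$ with
\[
  H^v_x(n)=h(n+v)-h(n)\qquad\text{and}\qquad H^v_y(n)=h'(n+v)-h'(n).
\]
\end{lemma}

\begin{proof}
For $1\leq i\leq d$, put $a_i(n)=\ind{x_n\geq x_{-e_i}}$ and
$b_i(n)=\ind{y_n\geq x_{-e_i}}$. The thresholds $x_{-e_i}$ run through
$1,\dots,d$, so $x=\sum_ia_i$ and $y=\sum_ib_i$. In passing from $x$ to $y$, the
letter at $0$ goes from $0$ to $d$ and crosses every threshold. The letter at
$-e_i$ drops by one and crosses only the $i$th threshold. Hence
\[
  a_i-b_i=\delta_{-e_i}-\delta_0=\nabla_i\delta_0 .
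\]
It follows that $\nabla_ia_j-\nabla_ja_i=\nabla_ib_j-\nabla_jb_i$. The two sides
are $\varphi_x$ and $\varphi_y$ for a single local function $\varphi$, so they are
constant by Lemma~\ref{lem:rigid}. Their sum over a cube of side $N$ telescopes to
$O(N^{d-1})$, so the constant is zero.

Thus $\nabla_ia_j=\nabla_ja_i$ for all $i,j$, and there is a unique
$h\colon\ZZ^d\to\ZZ$ with $h(0)=0$ and $\nabla_ih=a_i$. Then $\nabla_ih'=b_i$ and
$h(e_i)=a_i(0)=0$. To obtain $H^v$, fix a lattice path from $0$ to $v$, and add
$\ind{z_m\geq x_{-e_i}}$ for each step from $m$ to $m+e_i$, subtracting it when
the step is taken backwards.
\end{proof}

\begin{lemma}\label{lem:balance}
For all $n,v\in\ZZ^d$ we have
\begin{gather}
  h(v)+h(-v)=-1\quad\text{if }v\neq0,\label{eq:odd}\\
  h(n+v)-h(n)-h(v)\in\{0,1\}.\label{eq:additive}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. Put $k=h(v)$. We have
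$H^v_y=H^v_x+\delta_0-\delta_{-v}$, so the two functions differ only at $0$ and at
$-v$. At $0$ the value changes from $k$ to $k+1$. The indicator of $\{H^v=k\}$ is
local, so $\Delta$ vanishes on it, and the value $k$ lost at $0$ must be regained
at $-v$. Thus $H^v_y(-v)=k$ and $H^v_x(-v)=k+1$. As $H^v_x(-v)=-h(-v)$, this
proves~\eqref{eq:odd}.

We have just seen that the change only swaps the values $k$ and $k+1$. So the
indicator $\varphi$ of $\{H^v\in\{k,k+1\}\}$ satisfies $\varphi_x=\varphi_y$. By
Lemma~\ref{lem:rigid}, $\varphi_x$ is identically $\varphi_x(0)=1$, which
is~\eqref{eq:additive}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Proposition~\ref{prop:sturmian}, it remains to find $\alpha$ when $(x,y)$ is as
in this section and $x$ is uniformly recurrent.

By~\eqref{eq:additive}, the sequence $(h(kv))_{k\geq1}$ is superadditive and
$k\,h(v)\leq h(kv)\leq k\,(h(v)+1)$. By Fekete's lemma, $h(kv)/k$ converges to a
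point of $[h(v),h(v)+1]$. Applying~\eqref{eq:additive} to $kn$ and $kv$ shows that
the limit is additive in $v$, so it equals $v\cdot\alpha$ for some
$\alpha\in\RR^d$. Thus
\[
  \theta(n):=n\cdot\alpha-h(n)\in[0,1]\qquad\text{for all }n\in\ZZ^d .
\]

Suppose that $v\cdot\alpha\in\ZZ$ for some $v\neq0$. By~\eqref{eq:odd}, the
integers $\theta(v)$ and $\theta(-v)$ add up to $1$. Replacing $v$ by $-v$ if
necessary, we have $\theta(v)=0$ and $\theta(-v)=1$. Then~\eqref{eq:additive}
gives
\[
  \theta(n)-\theta(n+v)=H^v_x(n)-h(v)\in\{0,1\}\qquad\text{for all }n .
\]
Let $E$ be the set of $n$ for which this difference is $1$. Since $\theta$ is
nonincreasing in the direction $v$ and takes values in $[0,1]$, each coset of
$\ZZ v$ contains at most one point of $E$. On the other hand, $-v\in E$ and $H^v$
is local, so $E$ contains all occurrences of some pattern of $x$. By uniform
recurrence, finitely many translates of $E$ cover $\ZZ^d$. One of them contains
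two points of $\ZZ v$, a contradiction.

So $n\cdot\alpha\notin\ZZ$ for all $n\neq0$. Since $\alpha_i=\theta(e_i)\in[0,1]$,
the vector $\alpha$ lies in $(0,1)^d$ and is totally irrational. Moreover
$h(n)=\lfloor n\cdot\alpha\rfloor$ and $h'(n)=\lceil n\cdot\alpha\rceil-1$ for
every $n$, including $n=0$. Now~\eqref{eq:gradient} reads $x=c_\alpha$ and
$y=c'_\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

Let $V=-V$ be a finite subset of $\ZZ^d\setminus\{0\}$ containing
$e_1,\dots,e_d$, and consider the inequalities
\begin{equation}\label{eq:system}
  n\cdot\alpha>h(n)\qquad(n\in V)
\end{equation}
in the unknown $\alpha\in\RR^d$. We use the theorem of the alternative for strict
inequalities \cite[\S7.8]{Sch}: if~\eqref{eq:system} has no solution, then there
are $\lambda_n\geq0$, not all zero, with $\sum\lambda_nn=0$ and
$\sum\lambda_nh(n)\geq0$. The data are integers, so the $\lambda_n$ may be taken
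to be integers. In that case there are $n_1,\dots,n_r\in V$, with repetitions
allowed and $r\geq2$, such that $\sum n_j=0$ and $\sum h(n_j)\geq0$.
But~\eqref{eq:additive} and~\eqref{eq:odd} give
\[
  \sum_{j=1}^rh(n_j)\leq h(n_1)+h(n_2+\dots+n_r)=h(n_1)+h(-n_1)=-1 .
\]
So the solutions of~\eqref{eq:system} form a nonempty open set. By~\eqref{eq:odd},
every solution satisfies $h(n)<n\cdot\alpha<h(n)+1$ on $V$, and in particular lies
in $(0,1)^d$. Choose a totally irrational one. Then
$h(n)=\lfloor n\cdot\alpha\rfloor$ and $h'(n)=\lceil n\cdot\alpha\rceil-1$ on
$V\cup\{0\}$. Letting $V$ exhaust $\ZZ^d\setminus\{0\}$ and
using~\eqref{eq:gradient} gives the required sequence. \qed

\medskip
All the approximating pairs have difference set $F$, so the limit is \'etale in
the sense of~\cite{BL}.

\appendix

\section{Equality of the languages without recurrence}\label{sec:appendix}

\begin{proposition}\label{prop:languages}
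If $(x,y)$ satisfies the flip condition and statement \textup{(iii)} of
Theorem~\ref{thm:A}, then $\Lcal(x)=\Lcal(y)$.
\end{proposition}

Suppose that the languages differ. Then they differ on some box, and by (iii)
neither contains the other. So each of $x$ and $y$ has a pattern that occurs in it
a finite, nonzero number of times. We show that this forces $y$ to be a shift of
$x$, which is a contradiction. The Laurent polynomials below are in the spirit
of~\cite{KS}, and the set $W$ is a variant of the generating sets of~\cite{CK}.

If $\occ_p(z)$ is finite and nonempty, let $B$ be the finite set covered by the
copies of $p$ in $z$. Then
\begin{equation}\label{eq:once}
  \text{whenever }B\subseteq n+S,\text{ the pattern }\sigma^n(z)|_S
  \text{ occurs in }z\text{ only at }n.
\end{equation}
Indeed, an occurrence at $m$ gives $\occ_p(z)+m-n\subseteq\occ_p(z)$, so $m=n$.

\subsection{Dimension one}

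No nonzero Laurent polynomial $P$ makes $P(\sigma)x$ constant. Otherwise each
letter of $x$ would be determined by a fixed number of preceding letters, and the
complexity would be bounded. For an interval $S$, the functions $\varphi_x$ with
$\varphi$ depending on $S$ form a space of dimension $\#\Lcal_S(x)=\#S+1$. So the
constant $1$ and the $\sigma^sx$, $s\in S$, are a basis of it. By~\eqref{eq:once},
this space contains $\delta_0$ when $S$ is large. Since
$x-y=(\sigma-1)\delta_0$, we get $y=R(\sigma)x$ for a Laurent polynomial $R$ with
$R(1)=1$. In the same way $x=R'(\sigma)y$. Then $R'R=1$, so $R$ is a monomial with
coefficient $1$, and $y$ is a shift of $x$.

\subsection{Higher dimensions}

From now on $d\geq2$, and $Q_N=\{-N,\dots,N\}^d$. We use the fact that two
distinct translates of $F$ share at most one point.

\begin{lemma}\label{lem:shift}
Let $z$ satisfy $\#\Lcal_S(z)=\#(F-S)$ for all nonempty finite connected $S$, and
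let some pattern occur in $z$ a finite, nonzero number of times. Then for some
$g\neq0$ the difference set of $z$ and $\sigma^gz$ is a translate of $F$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of limit points of $\sigma^nz$ as $|n|\to\infty$, and let
$\Lcal_S(\Omega)\subseteq\Lcal_S(z)$ be the set of patterns on $S$ that occur in
its points. The set $\Omega$ is nonempty and shift-invariant, and its patterns
occur infinitely often in $z$.

\emph{Step 1: a pair with difference set $F$.}
For $N\geq2$ and $K\subseteq F$, the set $Q_N\setminus K$ is connected. A
translate of $F$ that meets $F$ lies in $Q_N$. Hence $F-(Q_N\setminus K)$ equals
$F-Q_N$ if $K\neq F$, and equals $(F-Q_N)\setminus\{0\}$ if $K=F$. So the
restriction $\Lcal_{Q_N}(z)\to\Lcal_{Q_N\setminus K}(z)$ is injective exactly when
$K\neq F$. Thus two patterns in $\Lcal_{Q_N}(z)$ differ precisely on $F$. By
compactness, the orbit closure of $z$ contains points $z',z''$ with difference set
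$F$. It suffices to show that neither is in $\Omega$, for then both are shifts of
$z$.

\emph{Step 2: a sparse window.}
By~\eqref{eq:once}, at least $\#Q_N-O(N^{d-1})$ patterns of $\Lcal_{Q_N}(z)$ occur
only once. As $\#(F-Q_N)=\#Q_N+O(N^{d-1})$, we get
$\#\Lcal_{Q_N}(\Omega)=O(N^{d-1})$. So there is a finite $W\subset2\ZZ^d$ with
$\#\Lcal_W(\Omega)\leq\#W$. Take such a $W$ minimal for inclusion. It is nonempty,
and $\#\Lcal_{W\setminus\{w\}}(\Omega)\geq\#W\geq\#\Lcal_W(\Omega)$ for each
$w\in W$. Hence no two patterns of $\Lcal_W(\Omega)$ differ at exactly one site.

\emph{Step 3: counting.}
Suppose that $z''\in\Omega$, the case of $z'$ being symmetric. Put $D=F-W$. The
points of $F$ are distinct modulo $2$, so $\sigma^n(z')|_W$ and $\sigma^n(z'')|_W$
differ at exactly one site if $n\in D$, and agree otherwise. By Step~2,
\[
  D=\{n:\sigma^n(z')|_W\notin\Lcal_W(\Omega)\}.
\]
Let $k=\#D$, and form the sumsets
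\[
  T=Q_M+\sum_{v\in D-D}\{0,v,\dots,kv\},\qquad S=W+T,
\]
with $M$ so large that $S$ is connected. For $n\in F-S=D-T$, the pattern
$\sigma^n(z')|_S$ lies outside $\Lcal_S(\Omega)$ and determines the nonempty set
$Z_n=\{t\in T:n+t\in D\}$. If $Z_n=Z_{n'}$ with $n\neq n'$, then $v=n'-n$ lies in
$D-D$, and $t\in Z_n\Leftrightarrow t+v\in Z_n$ whenever $t,t+v\in T$. Each point
of $T$ lies on a progression in $T$ with $k+1$ terms and difference $v$. So
$\#Z_n>k$, which is impossible. We have found $\#(F-S)$ distinct patterns in
$\Lcal_S(z)\setminus\Lcal_S(\Omega)$. As $\Lcal_S(\Omega)\neq\varnothing$, this
contradicts $\#\Lcal_S(z)=\#(F-S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:languages} for $d\geq2$]
Lemma~\ref{lem:shift} gives $g,g'\neq0$ and $u,u'\in\ZZ^d$ with
\[
  U:=\{n:x_n\neq x_{n+g}\}=F+u,\qquad U':=\{n:y_n\neq y_{n+g'}\}=F+u'.
\]

\emph{Step 1: $g'=\pm g$.}
At most one pair of points of $F$ spans a line parallel to $g$, and $\#F\geq3$. So
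some $m\in U$ is the only point of $U$ on the line $m+\RR g$. Along $m+\ZZ g$, the
configuration $x$ changes letter exactly once. For every $j\in\ZZ$, it is
asymptotic to $\sigma^{jg'}x$, so it is not constant on $m+jg'+\ZZ g$, and this
coset meets $U$. As $U$ is finite, $g'\in\RR g$. The coset with $j=1$ then lies on
$m+\RR g$, so it contains $m$, and $g'\in\ZZ g$. By symmetry $g\in\ZZ g'$.

\emph{Step 2: $y$ and $\sigma^gx$ differ at one site at most.}
Order $\ZZ^d$ lexicographically. Changing the sign of $g$ or $g'$ only translates
$U$ or $U'$, so we may assume that $g'=g>0$. Comparing $x$ and $y$ at $n$ and
$n+g$ gives
\[
  F\mathbin{\triangle}(F-g)\subseteq U\cup U',\qquad
  U\mathbin{\triangle}U'\subseteq F\cup(F-g).
\]
The first inclusion, applied to $\min F-g$ and $\max F$, gives $\min(u,u')\leq-g$
and $\max(u,u')\geq0$. In particular $u\neq u'$. The second, applied to the least
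and greatest points of $U\cup U'$, gives the reverse inequalities. So
$\{u,u'\}=\{0,-g\}$. The rest of the proof uses the flip condition only up to a
relabelling of the letters. We may therefore exchange $x$ and $y$ if necessary,
and assume that $U=F$ and $U'=F-g$. Then $y_n=x_n=x_{n+g}$ for $n\notin F$, and
$y_n=y_{n+g}=x_{n+g}$ for $n\notin F-g$. So $y=\sigma^gx$ outside $F\cap(F-g)$.

\emph{Step 3: there is no exceptional site.}
Suppose that $F\cap(F-g)=\{f\}$ and $y_f\neq x_{f+g}$. We count the pairs
$(x_n,x_{n+g})$. The sites $n\in F$ give $d+1$ distinct pairs of unequal letters.
Every pair $(i,i)$ occurs as well. If $i=x_m$ with $m\in F\setminus\{f+g\}$, take
$n=m-g\notin F$. The remaining letter $x_{f+g}$ equals $y_m=x_{m+g}$ for some
$m\in F\setminus\{f\}$, and we take $n=m+g\notin F$. Hence
\[
  \#\Lcal_{\{0,g\}}(x)\geq2d+2>2d+1=\#(F-\{0,g\}).
\]
By (iii), the set $\{0,g\}$ is not connected. So $\{f,f+g\}=\{-e_i,-e_j\}$ for
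some $i\neq j$, and $\{e_i,e_j\}$ is a translate of $\{0,g\}$.

Let $S=\{0,e_i,e_j\}$, which is connected and has $\#(F-S)=3d$. For each of the
$d-1$ sites $n\in F\setminus\{-e_i,-e_j\}$, join the patterns $\sigma^n(x)|_S$ and
$\sigma^{n+g}(x)|_S$ by an edge. They agree at $e_i$ and $e_j$, since
$n+e_i,n+e_j\notin F$, and their letters at $0$ are $x_n$ and $y_n$. The pairs
$\{x_n,y_n\}$, $n\in F$, are the edges of a $(d+1)$-cycle on $\A$, and we use only
some of them. So our $d-1$ edges form a forest on $\Lcal_S(x)$, and the
restriction to $\{e_i,e_j\}$ is constant on each of its trees. Therefore
\[
  \#\Lcal_S(x)\geq\#\Lcal_{\{e_i,e_j\}}(x)+(d-1)\geq3d+1,
\]
contrary to (iii). Thus $y=\sigma^gx$, the contradiction we wanted.
\end{proof}

\end{document}
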